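\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,citecolor=violet,linkcolor=violet]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wo}{w_\circ}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Weak}{\mathrm{Weak}}
\newcommand{\Camb}{\mathrm{Camb}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\popdown}{\mathrm{pop}^{\downarrow}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
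\DeclareMathOperator{\Span}{span}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title[The Pop-Stack Image Theorem for Cambrian Lattices]{A Uniform Proof of the Pop-Stack Image Theorem\\ for Cambrian Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barnard, Defant, and Hanson characterized the image of the pop-stack operator on a Cambrian lattice in two ways, one Coxeter-theoretic and one lattice-theoretic. Their proof passes through torsion classes and mutation of simple-minded collections, and it relies on a computer in types $H_3$ and $H_4$. We give a short proof of both characterizations that treats all finite Coxeter groups at once. We first express the pop-stack operator as a containment between sets of rays of the Cambrian fan. The theorem then follows by computing a few signs with the Euler form.
\end{abstract}

\maketitle

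\section{Introduction}\label{sec:intro}

\subsection{Pop-stack}
The \dfn{pop-stack operator} of a finite lattice $L$ is given by
\[\popdown_L(x)=\bigwedge\bigl(\{x\}\cup\{y\in L\mid y\lessdot x\}\bigr).\]
Defant and Williams \cite{DW} drew attention to the image of this map. When $L$ is semidistributive, they showed that the image is in bijection with the set of facets of the canonical join complex of $L$. Hong \cite{Hong} determined the image for Tamari lattices. Choi and Sun \cite{CS} did so for type-B Tamari lattices and conjectured an answer for bipartite Cambrian lattices of type A.

\subsection{Cambrian lattices}
Let $W$ be a finite Coxeter group with simple reflections $s_1,\ldots,s_n$, and let $c$ be a Coxeter element. The Cambrian lattice $\Camb_c$ is the set of $c$-sortable elements of $W$ under the right weak order. For $i\in[n]$, put
\[p_i=\bigvee\{x\in\Camb_c\mid s_i\leq x\text{ and }s_j\not\leq x\text{ for all }j\neq i\}.\]
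Barnard, Defant, and Hanson determined the image of pop-stack for every Cambrian lattice, settling the conjecture of Choi and Sun in particular. Their result is the subject of this article.

\begin{theorem}[{\cite[Theorem~7.8]{BDH}}]\label{thm:main}
Let $c$ be a Coxeter element of a finite Coxeter group $W$, and let $w\in\Camb_c$. The following are equivalent.
\begin{enumerate}[(1)]
\item\label{main1} There exists $v\in\Camb_c$ with $\popdown_{\Camb_c}(v)=w$.
\item\label{main2} The descents of $w$ commute pairwise, and no left inversion of $c^{-1}$ is a left inversion of $w$.
\item\label{main3} The interval $[\popdown_{\Camb_c}(w),w]$ of $\Camb_c$ is Boolean, and there is no $i\in[n]$ with $p_i\leq w$.
\end{enumerate}
\end{theorem}

(The statement in \cite{BDH} assumes that $W$ is irreducible; we will not need this.)

The only earlier proof that we know is the original one. It develops simultaneous mutation of semibrick pairs, uses this to describe pop-stack preimages of torsion classes, and then finds the image for hereditary algebras by an induction through perpendicular categories \cite[Theorems~4.6, 5.3, and~5.10]{BDH}. The answer is carried to $W$ by the Ingalls--Thomas isomorphism \cite{IT} and an analysis of Boolean intervals that uses shard labels and trim lattices \cite[Theorem~7.6]{BDH}. This handles the crystallographic groups. The dihedral groups are checked by hand, and $H_3$ and $H_4$ are checked by computer.

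\subsection{Rays and the Euler form}
Our proof takes place entirely in the reflection representation of $W$. It uses no modules, no classification, and no computer. Beyond textbook facts about Coxeter groups, it assumes only the construction of the Cambrian lattice and the Cambrian fan by Reading and Speyer, which we state as Theorem~\ref{thm:background}.

Here is the idea. Each $w\in\Camb_c$ indexes a simplicial cone of the Cambrian fan, and the set $R(w)$ of rays of this cone splits naturally as $R^+(w)\sqcup R^-(w)$. Perturbing a point of the fan shows that
\[\popdown_{\Camb_c}(v)=w\quad\Longleftrightarrow\quad R^-(w)\subseteq R^+(v)\subseteq R(w).\]
For suitable cover roots $\beta$ of $w$, the Euler form $E$ produces an explicit ray $-E(\,\cdot\,,\beta)$ in $R^-(w)$. Both implications between \ref{main1} and \ref{main2} come from evaluating these rays on the roots $c\beta'$, where $\beta'$ is a cover root of $w$.

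Several ingredients have a history. The Euler form comes from quiver theory and was applied to sortable elements by Reading and Speyer \cite{RS11}. Lemma~\ref{lem:order} restates their \emph{Euler conditions} \cite{RS16} (see also \cite{ST}), and the use of $E$ to turn roots into rays also appears in \cite{RS16}. Those two papers work with integer Cartan matrices, so we prove what we need. Proposition~\ref{prop:rays} is a polyhedral counterpart of the passage between maximal and minimal completions in $\tau$-tilting theory \cite{AIR}; Asai \cite{Asai} relates these completions to the mutations used in \cite{BDH}. The roles played by the projective roots and by the vanishing of $E$ on pairs of cover roots are modeled on the roles of projective modules and $\mathrm{Ext}$-orthogonality in \cite{BDH}. We use no result of \cite{BDH}, and we do not revisit its theorems on general torsion classes, Motzkin paths, or forward orbits.

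\subsection{Organization}
Section~\ref{sec:background} fixes notation and recalls the Cambrian fan. Section~\ref{sec:rays} describes pop-stack in terms of rays, and Section~\ref{sec:euler} concerns the Euler form. We prove Theorem~\ref{thm:main} in Section~\ref{sec:image} and close with a question in Section~\ref{sec:future}.

\section{The Weak Order and Cambrian Fans}\label{sec:background}

\subsection{Coxeter groups}
The facts in this subsection are standard; see \cite{BB}. Index the set $S$ of simple reflections so that $c=s_1\cdots s_n$. Let $V$ be the real vector space with basis $\alpha_1,\ldots,\alpha_n$ and positive definite form $(\alpha_i,\alpha_j)=-2\cos(\pi/m(s_i,s_j))$. The group acts by $s_i\lambda=\lambda-(\alpha_i,\lambda)\alpha_i$. Let $\omega_1,\ldots,\omega_n\in V^*$ be the coordinate functionals, and let $\hgt=\omega_1+\cdots+\omega_n$. The \dfn{roots} are the vectors $y\alpha_i$ with $y\in W$. Each root is \dfn{positive} (all coordinates are nonnegative) or \dfn{negative} (all coordinates are nonpositive). Let $\Phi^+$ be the set of positive roots.

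We identify the left inversions of $y\in W$ with the elements of
\[\inv(y)=\{\beta\in\Phi^+\mid y^{-1}\beta\text{ is negative}\}.\]
Containment of these sets defines the \dfn{weak order} $\Weak(W)$, which is a lattice. The set of \dfn{descents} of $y$ is $\Des(y)=\{s\in S\mid ys<y\}$, and the set of \dfn{cover roots} of $y$ is
\[\D(y)=\{-y\alpha_i\mid s_i\in\Des(y)\}\subseteq\inv(y).\]
The elements covered by $y$ are the $ys_i$ with $s_i\in\Des(y)$, and $\inv(ys_i)=\inv(y)\setminus\{-y\alpha_i\}$. Two distinct descents commute exactly when their cover roots are orthogonal.

For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$, let $\wo(J)$ be its longest element, and let $\wo=\wo(S)$. If $J\subseteq\Des(y)$, then $y\wo(J)$ is the meet of $\{y\}\cup\{ys\mid s\in J\}$, and left multiplication by $y\wo(J)$ is an isomorphism from $\Weak(W_J)$ to $[y\wo(J),y]$.

The hyperplanes $\{f\in V^*\mid f(\beta)=0\}$, for $\beta\in\Phi^+$, cut $V^*$ into the \dfn{chambers}
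\[K_y=\{f\in V^*\mid f(y\alpha_i)\geq0\text{ for all }i\in[n]\}\qquad(y\in W).\]
A functional lies in $K_y$ if and only if it is nonpositive on $\inv(y)$ and nonnegative on $\Phi^+\setminus\inv(y)$. We have $K_{y\wo}=-K_y$.

Finally, the \dfn{projective roots} are $\rho_i=s_ns_{n-1}\cdots s_{i+1}\alpha_i$. They form a basis of $V$, and
\[\{\rho_1,\ldots,\rho_n\}=\inv(c^{-1})=\{\beta\in\Phi^+\mid c\beta\text{ is negative}\}.\]

\subsection{Cambrian lattices and fans}
The \dfn{$c$-sortable} elements $w$ \cite[Lemmas~2.4 and~2.5]{Rea07a} and the associated sets $C_c(w)$ \cite[Section~5]{RS11} can be defined together by induction on rank and length. In rank $0$, the identity $e$ is sortable and $C_c(e)=\emptyset$. In positive rank, let $s=s_1$.
\begin{itemize}
\item If $s\not\leq w$, then $w$ is $c$-sortable precisely when it is an $sc$-sortable element of $W_{S\setminus\{s\}}$. In this case, $C_c(w)=\{\alpha_1\}\cup C_{sc}(w)$.
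\item If $s\leq w$, then $w$ is $c$-sortable precisely when $sw$ is $scs$-sortable. In this case, $C_c(w)=sC_{scs}(sw)$.
\end{itemize}
By construction, $C_c(w)$ is a basis of $V$ consisting of roots. Define
\[\Cone_c(w)=\{f\in V^*\mid f(\gamma)\geq0\text{ for all }\gamma\in C_c(w)\}.\]

\begin{theorem}[Reading; Reading--Speyer]\label{thm:background}\
\begin{enumerate}[(1)]
\item\label{bg1} \textup{\cite[Theorems~1.1 and~1.2, Proposition~3.2]{Rea07b}} The $c$-sortable elements form a sublattice $\Camb_c$ of $\Weak(W)$. For each $y\in W$, there is a largest $c$-sortable element $\pi_c(y)\leq y$, and $\pi_c\colon\Weak(W)\to\Camb_c$ is a lattice homomorphism.
\item\label{bg2} \textup{\cite[Proposition~5.2, Theorem~6.3]{RS11}} For $w\in\Camb_c$, the set of negative roots in $C_c(w)$ is $-\D(w)$, and $\Cone_c(w)$ is the union of the chambers $K_y$ with $\pi_c(y)=w$.
\item\label{bg3} \textup{\cite[Section~4]{RS09}} These unions of chambers are the maximal cones of a complete fan, the \dfn{Cambrian fan}.
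\item\label{bg4} \textup{\cite[Proposition~1.3]{Rea07b}} The map $y\mapsto y\wo$ carries the fibers of $\pi_c$ to the fibers of $\pi_{c^{-1}}$.
\end{enumerate}
\end{theorem}

We usually drop the subscript $c$, and we abbreviate $\popdown_{\Camb_c}$ to $\popdown$. Let $\U(w)$ be the set of positive roots in $C(w)$, so that $C(w)=\U(w)\sqcup-\D(w)$.

The basis of $V^*$ dual to $C(w)$ spans the extreme rays of $\Cone(w)$. We will not distinguish a ray from a functional that spans it. Let $R(w)$ be the set of these rays. Let $R^+(w)$ consist of the rays dual to elements of $\U(w)$, and let $R^-(w)$ consist of those dual to elements of $-\D(w)$. Thus
\begin{equation}\label{eq:kernels}
\Span\D(w)=\bigcap_{r\in R^+(w)}\ker r\qquad\text{and}\qquad\Span\U(w)=\bigcap_{r\in R^-(w)}\ker r.
\end{equation}

\begin{lemma}\label{lem:signs}
Let $w\in\Camb_c$, $f\in\Cone(w)$, and $\gamma\in\Phi^+$.
\begin{enumerate}[(1)]
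\item\label{signs1} If $\gamma\in\Span\D(w)$, then $\gamma$ is a nonnegative combination of $\D(w)$, so $f(\gamma)\leq0$.
\item\label{signs2} If $\gamma\in\Span\U(w)$, then $\gamma$ is a nonnegative combination of $\U(w)$, so $f(\gamma)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \ref{signs1}, the coefficients of $\gamma$ are coordinates of the root $-w^{-1}\gamma$, so they are all nonnegative or all nonpositive. The latter is impossible because $\gamma$ and the cover roots are positive. For \ref{signs2}, Theorem~\ref{thm:background}\ref{bg4} gives a $c^{-1}$-sortable element $w'$ with $\Cone_{c^{-1}}(w')=-\Cone_c(w)$. Comparing facets yields $C_{c^{-1}}(w')=-C_c(w)$. Hence $\U(w)=\D(w')$, and \ref{signs1} applies to $w'$.
\end{proof}

\section{Pop-Stack in Terms of Rays}\label{sec:rays}

We begin with a known formula \cite[Proposition~2.2]{Rea05}, \cite[Theorem~3.2]{Def}.

\begin{lemma}\label{lem:covers}
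For $v\in\Camb_c$, the elements $\pi(vs)$ with $s\in\Des(v)$ are distinct, and they are the elements covered by $v$ in $\Camb_c$. Consequently, $\popdown(v)=\pi(v\wo(\Des(v)))$.
\end{lemma}

\begin{proof}
Each $\pi(vs)$ is strictly below $v$, and each sortable element strictly below $v$ is weakly below one of them. For distinct descents $s$ and $t$, we have $\pi(vs)\vee\pi(vt)=\pi(v)=v$, so $\pi(vs)$ and $\pi(vt)$ are incomparable. The formula follows because $\pi$ preserves meets.
\end{proof}

\begin{proposition}\label{prop:rays}
Let $w\in\Camb_c$.
\begin{enumerate}[(1)]
\item\label{rays1} For $v\in\Camb_c$, we have $\popdown(v)=w$ if and only if $R^-(w)\subseteq R^+(v)\subseteq R(w)$.
\item\label{rays2} There exists $v\in\Camb_c$ such that $R^+(v)\subseteq R^-(w)\subseteq R(v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be the set of rays of a face of the Cambrian fan, and let $f$ be a combination of these rays with strictly positive coefficients (so $f=0$ if $F=\emptyset$). Let $u\in\Camb_c$. Since the cones form a fan, $f\in\Cone(u)$ if and only if $F\subseteq R(u)$. When this holds, $f$ is strictly positive on a root of $C(u)$ exactly when the dual ray lies in $F$. The functional $\hgt$ is positive on $\U(u)$ and negative on $-\D(u)$. For all sufficiently small $\varepsilon>0$, we therefore have
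\begin{align}
f+\varepsilon\,\hgt\in\Cone(u)\quad&\Longleftrightarrow\quad R^-(u)\subseteq F\subseteq R(u),\label{eq:down}\\
f-\varepsilon\,\hgt\in\Cone(u)\quad&\Longleftrightarrow\quad R^+(u)\subseteq F\subseteq R(u).\label{eq:up}
\end{align}
The fan is complete, so \ref{rays2} follows from \eqref{eq:up} with $F=R^-(w)$.

To prove \ref{rays1}, let $J=\Des(v)$. Define $f\in K_v\subseteq\Cone(v)$ by setting $f(v\alpha_j)=0$ for $s_j\in J$ and $f(v\alpha_j)=1$ for $s_j\notin J$. The roots on which $f$ vanishes are exactly those in $\Span\D(v)$. Thus $f$ is zero on $\D(v)$ and positive on $\U(v)$, which means that it is a strictly positive combination of $F=R^+(v)$. Now let $y=v\wo(J)$. If $s_j\in J$, then $y\alpha_j\in\D(v)$, so $f(y\alpha_j)=0$ and $\hgt(y\alpha_j)>0$. If $s_j\notin J$, then $y\alpha_j\in v\alpha_j+\Span\D(v)$, so $f(y\alpha_j)=1$. Hence $f+\varepsilon\,\hgt$ is interior to $K_y$, and it lies in $\Cone(w)$ if and only if $w=\pi(y)$. Lemma~\ref{lem:covers} and \eqref{eq:down} finish the proof.
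\end{proof}

\section{The Euler Form}\label{sec:euler}

The \dfn{Euler form} is the bilinear form $E=E_c$ on $V$ with
\[E(\alpha_i,\alpha_j)=\begin{cases}(\alpha_i,\alpha_j)&\text{if }i>j;\\1&\text{if }i=j;\\0&\text{if }i<j.\end{cases}\]
It satisfies $E(\lambda,\mu)+E(\mu,\lambda)=(\lambda,\mu)$. In particular, $E(\lambda,\lambda)>0$ for $\lambda\neq0$, and $E(\beta,\beta)=1$ for every root $\beta$. The first and last letters of $c$ give coordinate functionals:
\begin{equation}\label{eq:ends}
E(\alpha_1,\,\cdot\,)=\omega_1\qquad\text{and}\qquad E(\,\cdot\,,\alpha_n)=\omega_n.
\end{equation}
The next identities are classical; see \cite{Howlett} and \cite[Section~3]{RS11}.

\begin{lemma}\label{lem:euler}
Let $\lambda,\mu\in V$.
\begin{enumerate}[(1)]
\item\label{euler1} If $s$ is the first or last letter of $c$, then $E_{scs}(s\lambda,s\mu)=E_c(\lambda,\mu)$.
\item\label{euler2} We have $E(\lambda,\rho_i)=\omega_i(\lambda)$ for all $i\in[n]$.
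\item\label{euler3} We have $E(\lambda,\mu)=-E(c\mu,\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The last letter $s_n$ of $c$ is the first letter of $s_ncs_n$, so in \ref{euler1} we may take $s=s_1$. Write $E'=E_{scs}$ and $a_j=(\alpha_1,\alpha_j)$. For $i,j>1$, we have $s\alpha_j=\alpha_j-a_j\alpha_1$, $E'(\alpha_1,\alpha_j)=a_j$, and $E'(\alpha_j,\alpha_1)=0$. Hence $E'(s\alpha_1,s\alpha_1)=1$ and
\[E'(s\alpha_1,s\alpha_j)=0,\qquad E'(s\alpha_j,s\alpha_1)=a_j,\qquad E'(s\alpha_i,s\alpha_j)=E(\alpha_i,\alpha_j)-a_ia_j+a_ia_j,\]
which proves \ref{euler1}.

Apply \ref{euler1} to $s_n,\ldots,s_{i+1}$ in turn, so that $s_i$ becomes the last letter. By \eqref{eq:ends},
\[E(\lambda,\rho_i)=\omega_i(s_{i+1}\cdots s_n\lambda)=\omega_i(\lambda).\]
Next, note that $-c\rho_i=s_1\cdots s_{i-1}\alpha_i$. Applying \ref{euler1} to $s_1,\ldots,s_{i-1}$ in turn makes $s_i$ the first letter and gives
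\[-E(c\rho_i,\lambda)=\omega_i(s_{i-1}\cdots s_1\lambda)=\omega_i(\lambda).\]
This proves \ref{euler2}, and it proves \ref{euler3} for $\mu$ in the basis $\{\rho_1,\ldots,\rho_n\}$.
\end{proof}

\begin{lemma}[{cf.\ \cite{RS16}}]\label{lem:order}
For $w\in\Camb_c$, the roots of $C(w)$ can be listed as $\gamma_1,\ldots,\gamma_n$, with the positive roots first, so that the following hold for all $i<j$:
\begin{itemize}
\item $E(\gamma_i,\gamma_j)=0$;
\item $E(\gamma_j,\gamma_i)\leq0$ if $\gamma_i$ and $\gamma_j$ have the same sign.
\end{itemize}
\end{lemma}

\begin{proof}
We follow the recursion that defines $C_c(w)$. Let $s=s_1$. If $s\not\leq w$, place $\alpha_1$ in front of the list for $C_{sc}(w)$. This works because $E_{sc}$ is the restriction of $E$ to the span of $\alpha_2,\ldots,\alpha_n$, while every root $\gamma$ in that span has $E(\alpha_1,\gamma)=0$ and, if it is positive, $E(\gamma,\alpha_1)\leq0$.

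Suppose $s\leq w$, and consider the list for $C_{scs}(sw)$ and $E'=E_{scs}$. It does not contain $-\alpha_1$, since $\alpha_1\notin\inv(sw)$. If it does not contain $\alpha_1$ either, then applying $s$ changes no signs, and we are done by Lemma~\ref{lem:euler}\ref{euler1}. So assume that it contains $\alpha_1$. As $s$ is the last letter of $scs$, we have $E'(\gamma,\alpha_1)=\omega_1(\gamma)$. For a positive root $\gamma$ listed after $\alpha_1$, this number is nonnegative and, by induction, nonpositive. Thus $E'(\gamma,\alpha_1)=E'(\alpha_1,\gamma)=0$, and we may move $\alpha_1$ to the end of the positive roots. For a negative root $\gamma$, we have $E'(\gamma,\alpha_1)=\omega_1(\gamma)\leq0$. Applying $s$ now gives the required list, with $-\alpha_1$ as its first negative root.
\end{proof}

Let $G(w)$ be the directed graph on $\D(w)$ with an arrow $\beta\to\beta'$ whenever $\beta\neq\beta'$ and $E(\beta,\beta')\neq0$. A \dfn{source} is a vertex with no incoming arrows. For a root $\beta$, define $f_\beta=-E(\,\cdot\,,\beta)\in V^*$. Lemma~\ref{lem:euler}\ref{euler3} says that
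\begin{equation}\label{eq:key}
f_\beta(c\lambda)=E(\beta,\lambda)\qquad\text{for all }\lambda\in V.
\end{equation}

\begin{corollary}\label{cor:graph}
Let $w\in\Camb_c$ and $\lambda\in V$.
\begin{enumerate}[(1)]
\item\label{graph1} We have $\lambda\in\Span\D(w)$ if and only if $E(\,\cdot\,,\lambda)$ vanishes on $\U(w)$. We have $\lambda\in\Span\U(w)$ if and only if $E(\lambda,\,\cdot\,)$ vanishes on $\D(w)$.
\item\label{graph2} The graph $G(w)$ is acyclic, and $E(\beta,\beta')<0$ for each arrow $\beta\to\beta'$. It has no arrows if and only if the descents of $w$ commute pairwise.
\item\label{graph3} If $\beta$ is a source of $G(w)$, then $f_\beta$ is the ray in $R^-(w)$ dual to $-\beta$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:order}, $E$ vanishes on $\U(w)\times\D(w)$. Since $E$ is nondegenerate, \ref{graph1} follows by counting dimensions. Part \ref{graph2} follows from the same lemma and the identity $(\beta,\beta')=E(\beta,\beta')+E(\beta',\beta)$. If $\beta$ is a source, then $f_\beta$ is $1$ on $-\beta$ and $0$ on the rest of $C(w)$, which is \ref{graph3}.
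\end{proof}

\section{The Image of Pop-Stack}\label{sec:image}

The first two propositions below match the two halves of condition \ref{main2} in Theorem~\ref{thm:main} with the two halves of condition \ref{main3}.

\subsection{Boolean intervals}

\begin{proposition}\label{prop:boolean}
For $w\in\Camb_c$, the interval $[\popdown(w),w]$ of $\Camb_c$ is Boolean if and only if the descents of $w$ commute pairwise.
\end{proposition}

\begin{proof}
Let $x=w\wo(\Des(w))$. The homomorphism $\pi$ maps the interval $[x,w]$ of $\Weak(W)$ onto $[\popdown(w),w]$, because each $u$ in the latter interval equals $\pi(u\vee x)$. If the descents commute, then $[x,w]$ is Boolean. Its image is then distributive and complemented, hence Boolean.

Conversely, assume that $[\popdown(w),w]$ is Boolean. Let $s$ and $t$ be distinct descents with cover roots $\beta$ and $\beta'$, and let $y=ws\wedge wt$. The interval $[y,w]$ of $\Weak(W)$ is a copy of the weak order on a dihedral group. Its maximal chain through $ws$ acquires the inversion $\beta'$ first and the inversion $\beta$ last. Let $z$ be the element covering $y$ on this chain. Then $z\not\leq wt$, so $z\vee wt=w$. Put $a=\pi(ws)$ and $b=\pi(wt)$. We have $\pi(y)=a\wedge b\leq\pi(z)\leq a$ and $\pi(z)\vee b=w$, so distributivity gives
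\[a=a\wedge(\pi(z)\vee b)=\pi(z)\vee(a\wedge b)=\pi(z).\]
On the other hand, $\pi(w)\neq a$ and $\pi(y)\neq a$ by Lemma~\ref{lem:covers}.

Thus $\Cone(a)$ contains $K_{ws}$ but not $K_w$. The only root that is positive on the interior of $K_{ws}$ and negative on the interior of $K_w$ is $\beta$, so $\beta\in C(a)$. In the same way, $\Cone(a)$ contains $K_z$ but not $K_y$, so $-\beta'\in C(a)$. Lemma~\ref{lem:order} now gives $E(\beta,\beta')=0$. Exchanging $s$ and $t$ gives $E(\beta',\beta)=0$. Therefore $(\beta,\beta')=0$, and $s$ commutes with $t$.
\end{proof}

\subsection{Projective roots}

\begin{proposition}\label{prop:projective}
For $w\in\Camb_c$ and $i\in[n]$, the following are equivalent.
\begin{enumerate}[(1)]
\item\label{proj1} $\rho_i\in\inv(w)$.
\item\label{proj2} $\rho_i\in\Span\D(w)$.
\item\label{proj3} $-\omega_i\in\Cone(w)$.
\item\label{proj4} $p_i\leq w$.
\end{enumerate}
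\end{proposition}

\begin{proof}
Assume \ref{proj1}. Every chamber $K_y$ in $\Cone(w)$ has $y\geq w$, so every functional in $\Cone(w)$ is nonpositive on $\rho_i$. Hence $\rho_i=\mu-\lambda$, where $\mu$ and $\lambda$ are nonnegative combinations of $\D(w)$ and $\U(w)$, respectively. By Lemma~\ref{lem:euler}\ref{euler2} and Corollary~\ref{cor:graph}\ref{graph1},
\[0\leq\omega_i(\lambda)=E(\lambda,\rho_i)=-E(\lambda,\lambda).\]
This forces $\lambda=0$, so \ref{proj2} holds. For the converse, apply Lemma~\ref{lem:signs}\ref{signs1} to an interior point of $K_w$.

By Lemma~\ref{lem:euler}\ref{euler2} and Corollary~\ref{cor:graph}\ref{graph1} again, \ref{proj2} says that $\omega_i$ vanishes on $\U(w)$. Since $\omega_i$ is nonnegative on $\Phi^+$, this is also what \ref{proj3} says.

Finally, let $m=\wo(S\setminus\{s_i\})\wo$, so that $\inv(m)=\{\beta\in\Phi^+\mid\omega_i(\beta)>0\}$. An element $x\in W$ satisfies $x\leq m$ if and only if $x^{-1}\alpha_j$ is positive for all $j\neq i$, that is, if and only if $s_j\not\leq x$ for all $j\neq i$. As $s_i$ is sortable and $s_i\leq m$, it follows that $p_i=\pi(m)$. Moreover, $-\omega_i\in K_y$ if and only if $y\geq m$. So \ref{proj3} says that $w=\pi(y)$ for some $y\geq m$. This implies \ref{proj4}, and if \ref{proj4} holds, we can take $y=w\vee m$.
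\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:boolean} and~\ref{prop:projective} show that \ref{main2} and \ref{main3} are equivalent.

\medskip
\noindent\textbf{\ref{main2} implies \ref{main1}.}
By Corollary~\ref{cor:graph}, the graph $G(w)$ has no arrows and $R^-(w)=\{f_\beta\mid\beta\in\D(w)\}$. Use Proposition~\ref{prop:rays}\ref{rays2} to choose $v$ with $R^+(v)\subseteq R^-(w)\subseteq R(v)$. Suppose that $f_\beta\notin R^+(v)$ for some $\beta\in\D(w)$. Then every ray in $R^+(v)$ is some $f_{\beta'}$ with $\beta'\in\D(w)\setminus\{\beta\}$, and $f_{\beta'}(c\beta)=E(\beta',\beta)=0$ by \eqref{eq:key}. Hence $c\beta\in\Span\D(v)$ by \eqref{eq:kernels}. The root $c\beta$ is positive because $\beta\notin\inv(c^{-1})$. Since $f_\beta\in\Cone(v)$, Lemma~\ref{lem:signs}\ref{signs1} gives $f_\beta(c\beta)\leq0$. But $f_\beta(c\beta)=E(\beta,\beta)=1$. This contradiction shows that $R^+(v)=R^-(w)$, so $\popdown(v)=w$ by Proposition~\ref{prop:rays}\ref{rays1}.

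\medskip
\noindent\textbf{\ref{main1} implies \ref{main2}.}
Let $w=\popdown(v)$. Proposition~\ref{prop:rays}\ref{rays1} gives $R^-(w)\subseteq R^+(v)$, so $\D(v)\subseteq\Span\U(w)$ by \eqref{eq:kernels}. For $\beta'\in\D(w)$ and $\gamma\in\D(v)$, we therefore have $E(c\beta',\gamma)=-E(\gamma,\beta')=0$. By Corollary~\ref{cor:graph}\ref{graph1}, the root $c\beta'$ lies in $\Span\U(v)$. If $\beta$ is a source of $G(w)$, then $f_\beta$ belongs to $R^-(w)$ and hence to $\Cone(v)$. Applying Lemma~\ref{lem:signs}\ref{signs2} to whichever of $\pm c\beta'$ is positive and using \eqref{eq:key}, we obtain the following:
\begin{equation}\label{eq:star}
\text{if $\beta$ is a source and $\beta'\in\D(w)$, then $E(\beta,\beta')$ is zero or has the sign of the root $c\beta'$.}
\end{equation}

Suppose that $c\beta$ is negative for some $\beta\in\D(w)$. Then $\beta=\rho_i$ for some $i$, so $E(\,\cdot\,,\beta)=\omega_i$ is nonnegative on $\D(w)$. By Corollary~\ref{cor:graph}\ref{graph2}, $\beta$ is a source. As $E(\beta,\beta)=1$, this contradicts \eqref{eq:star}. Thus $c$ sends every cover root of $w$ to a positive root.

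If the acyclic graph $G(w)$ had an arrow, it would have an arrow $\beta\to\beta'$ with $\beta$ a source. Then $E(\beta,\beta')<0$ while $c\beta'$ is positive, again contradicting \eqref{eq:star}. So the descents of $w$ commute pairwise.

Lastly, suppose that $\rho_i\in\inv(w)$. By Proposition~\ref{prop:projective} and Lemma~\ref{lem:signs}\ref{signs1}, $\rho_i$ is a nonnegative combination of cover roots of $w$. Then $c\rho_i$ is a nonnegative combination of positive roots, which is impossible because $c\rho_i$ is negative. Hence $\inv(w)\cap\inv(c^{-1})=\emptyset$.
\end{proof}

\begin{example}
Let $W=A_2$ and $c=s_1s_2$. The sortable elements are $e$, $s_1$, $s_2$, $s_1s_2$, and $\wo$, and the projective roots are $\alpha_1+\alpha_2$ and $\alpha_2$. Condition \ref{main2} holds only for $e$ and $s_1$. For $w=s_1$, we have $C(w)=\{\alpha_1+\alpha_2,-\alpha_1\}$, and the single ray in $R^-(w)$ is $f_{\alpha_1}=\omega_2-\omega_1$. The point $f_{\alpha_1}-\varepsilon\,\hgt$ lies in the cone of $v=s_1s_2$, for which $C(v)=\{\alpha_2,-\alpha_1-\alpha_2\}$. As the proof predicts, $R^+(v)=\{\omega_2-\omega_1\}$ and $\popdown(v)=w$.
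\end{example}

\section{Future Directions}\label{sec:future}

Barnard, Defant, and Hanson suggest studying pop-stack on the $m$-Cambrian lattices of Stump, Thomas, and Williams \cite{STW}. Our argument depends on the projection $\pi_c$ and on the fan formed by its fibers, and the $m$-Cambrian lattices are not in general lattice quotients of the corresponding weak orders. The statement of Proposition~\ref{prop:rays}, however, mentions only containments among sets of rays.

\begin{question}
Is there an analogue of Proposition~\ref{prop:rays} for $m$-Cambrian lattices, with the elements of $m$-clusters in place of rays, that determines the image of the pop-stack operator?
\end{question}

\end{document}
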